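\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title{A B\'ezout Count for the \\ Maximum Likelihood Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Catanese, Ho\c{s}ten, Khetan and Sturmfels bounded the number of
critical points of a product of powers of polynomials by a coefficient
of a rational generating function, and showed that generic polynomials
attain the bound. We give a short proof of their theorem without
sheaves or characteristic classes. Lagrange multipliers turn the
critical equations into a square system on a compact manifold, and we
count its solutions by replacing one equation with a product of linear
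factors. This single count yields both the bound and the generic
equality, multiplicities included.
\end{abstract}

\section{Introduction}

A statistical model on $n$ states is often given by polynomials
${\bf f}=(f_1,\ldots,f_n)$ in parameters
$\theta=(\theta_1,\ldots,\theta_d)$, where $f_i(\theta)$ is the
probability of state $i$. If that state has been observed $u_i$ times,
one estimates $\theta$ by maximizing $f_1^{u_1}\cdots f_n^{u_n}$.
The {\em critical points} of this problem are the points of $\C^d$ at
which no $f_i$ vanishes and
\begin{equation}
\label{crit}
\sum_{i=1}^n \frac{u_i}{f_i}\,\frac{\partial f_i}{\partial\theta_j}
\;=\;0 \qquad \hbox{for } j=1,\ldots,d.
\end{equation}
Their number for general $u$, counted with multiplicity, is the
{\em maximum likelihood degree}, or {\em ML degree}, of ${\bf f}$.
Our purpose is to give an elementary proof of the following result of
Catanese, Ho\c{s}ten, Khetan and Sturmfels \cite[Theorem~1]{CHKS}.

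\begin{thm}
\label{main}
Let $f_1,\ldots,f_n\in\C[\theta_1,\ldots,\theta_d]$ have degrees
$b_1,\ldots,b_n\geq 1$, let $u_1,\ldots,u_n$ be nonzero complex
numbers, and let $N$ be the coefficient of $z^d$ in
\begin{equation}
\label{genfun}
\frac{(1-z)^d}{(1-b_1z)\cdots(1-b_nz)}.
\end{equation}
\begin{enumerate}
\item The isolated critical points have total multiplicity at most $N$.
In particular, the ML degree is at most $N$ whenever it is finite.
\item If the $f_i$ are generic and $\sum b_iu_i\neq0$, then there are
finitely many critical points, and their total multiplicity is $N$.
In particular, the ML degree of a generic model is $N$.
\end{enumerate}
\end{thm}

Every vector of positive counts satisfies the conditions on $u$.
Constant $f_i$ have been left out because they affect neither
(\ref{crit}) nor (\ref{genfun}). As in \cite{CHKS}, the only genericity
needed is that the hypersurfaces $\{f_i=0\}$ and the hyperplane at
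infinity are smooth and meet transversally in $\PP^d$.

For instance, a generic conic and cubic in the plane have ML degree
$10$:
$$
\frac{(1-z)^2}{(1-2z)(1-3z)}\;=\;1+3z+\underline{10}\,z^2+32z^3+\cdots.
$$
Clearing denominators in (\ref{crit}) gives two quartics, and six of
their $16$ common zeros are the extraneous points $f_1=f_2=0$. For
$d\geq3$ the extraneous locus has positive dimension, which obstructs a
direct use of B\'ezout's theorem. We avoid this locus by treating the
fractions $u_i/f_i$ as new unknowns.

The argument has two parts. In Section 2 we count the solutions of any
square system that is linear in such unknowns. The count is an
induction that rests on Rouch\'e's theorem and on the semicontinuity of
fiber dimension. In Section 3 we write (\ref{crit}) as a system of this
kind, which proves the bound. Euler's identity then shows that a
generic model has no extraneous solutions, which proves the equality.

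The original proof identifies $N$ with the top Chern class of a sheaf
of logarithmic forms. It requires a residue sequence, a criterion for
local freeness, and a computation in the Chow ring, and the bound comes
from a further specialization argument \cite[\S\S 2, 3, 6]{CHKS}. That
paper also has toric and topological results, which we do not treat.
Later approaches to the ML degree go through Euler characteristics
\cite{Huh} or through volumes of Newton polytopes \cite{LNRW,Sel}.
Lagrange multipliers appear in this subject already in \cite{HKS}, and
Lindberg, Monin and Rose \cite{LMR} homogenize Lagrange equations on a
projective bundle, as we do. The closest work is that of Kahle,
Schenck, Sturmfels and Wiesmann \cite{KSSW}. They describe the critical
locus by the maximal minors of a matrix and apply the
Giambelli--Thom--Porteous formula to it. Our system (\ref{lagrange})
expresses a dependence among the rows of essentially that matrix, and
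our use of transversality parallels their rank computation. The number
in Proposition \ref{count} is itself a classical case of Giambelli's
formula \cite[Chapter 14]{Ful}, but we prove it directly. Degenerating
to products of linear forms is a familiar device in homotopy
continuation \cite{HSW}, and it is applied to determinantal systems in
\cite{HSSV}. What we contribute is the short route from these ideas to
the whole of Theorem \ref{main}.

\section{Equations Linear in the Multipliers}

Fix integers $d\geq0$ and $n,b_1,\ldots,b_n\geq1$, and put $m=d+n-1$.
Let $X=X_d(b_1,\ldots,b_n)$ be the set of pairs of nonzero complex
vectors $x=(x_0,\ldots,x_d)$ and $y=(y_1,\ldots,y_n)$, modulo the
rescalings
$$
(x;\,y_1,\ldots,y_n)\;\longmapsto\;
(sx;\;t s^{-b_1}y_1,\ldots,t s^{-b_n}y_n),
\qquad s,t\in\C^*.
$$
This is a $\PP^{n-1}$-bundle over $\PP^d$. It is a smooth projective
variety of dimension $m$, covered by the charts
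$\{x_j=y_i=1\}\simeq\C^m$.

For $c\in\{0,1\}$, a {\em form of type $c$} is a polynomial
$$
y_1G_1(x)+\cdots+y_nG_n(x),
\qquad \hbox{$G_i$ homogeneous of degree $b_i-c$ (or zero).}
$$
Rescaling multiplies such a form by $ts^{-c}$, so its zero set in $X$
is well defined. A {\em system} is an $m$-tuple $g=(g_1,\ldots,g_m)$ of
forms. The {\em multiplicity} of an isolated solution $p\in X$ is
$\dim_\C\mathcal{O}_p/\langle g_1,\ldots,g_m\rangle$, where
$\mathcal{O}_p$ is the ring of holomorphic germs at $p$ in any chart.
We write $\#(g)$ for the sum of the multiplicities of the isolated
solutions.

We shall use two textbook facts.

\begin{itemize}
\item[(R)] {\em Rouch\'e's theorem} \cite[Chapter 5, \S2]{GH}.
Let $g$ be a holomorphic map from a neighborhood of a closed ball in
$\C^m$ to $\C^m$. Suppose its only zero in the ball is the center, with
multiplicity $\mu$. Then every such map that is uniformly close enough
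to $g$ has finitely many zeros in the ball, of total multiplicity
$\mu$.
\item[(S)] {\em Semicontinuity of fiber dimension}
\cite[Lecture 11]{Harris}. If $X$ is projective, $V$ is a vector space,
and $Z\subset V\times X$ is Zariski closed, then the points of $V$ over
which $Z$ has a finite fiber form a Zariski open set.
\end{itemize}

\begin{prop}
\label{count}
Let $g$ be a system of forms of types $c_1,\ldots,c_m$, and let $\nu$
be the coefficient of $z^d$ in
$$
\frac{(1-c_1z)\cdots(1-c_mz)}{(1-b_1z)\cdots(1-b_nz)}.
$$
Then $\#(g)\leq\nu$, with equality if $g$ has finitely many solutions
in $X$.
\end{prop}

\begin{proof}
We use induction on $m$. If $d=0$, then $\nu=1$ and $g$ consists of
$n-1$ linear equations on $\PP^{n-1}$, so the claim is clear. Let
$d\geq1$.

\smallskip
{\em Step 1: one system with $\nu$ solutions.}
Put $e=b_n-c_m\geq0$, choose pairwise non-proportional linear forms
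$\ell_1,\ldots,\ell_e$ in $x$, and set
$$
h_m\;=\;y_n\,\ell_1(x)\cdots\ell_e(x).
$$
This form has type $c_m$. Its zero set $W$ is the union of
$$
W_0=\{y_n=0\}\simeq X_d(b_1,\ldots,b_{n-1})
\quad\hbox{and}\quad
W_r=\{\ell_r=0\}\simeq X_{d-1}(b_1,\ldots,b_n)
$$
for $r=1,\ldots,e$, where $W_0$ is empty if $n=1$. Forms restrict to
forms of the same type on each piece. Let $W'$ be the set of points
lying on two of the pieces. Then $\dim W\leq m-1$ and
$\dim W'\leq m-2$.

At each point of $X$ some monomial $y_ix_j^{b_i-c}$ is nonzero, so a
general form of type $c$ vanishes at none of finitely many given
points. We can therefore choose forms $h_1,\ldots,h_{m-1}$ of types
$c_1,\ldots,c_{m-1}$ in turn, each one lowering the dimension of the
zero set of its predecessors in both $W$ and $W'$ (unless that set is
already empty). The system $h=(h_1,\ldots,h_m)$ then has finitely many
solutions, and none of them lies in $W'$.

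At a solution, exactly one factor of $h_m$ vanishes and the others are
units. The multiplicity there is thus that of $(h_1,\ldots,h_{m-1})$ on
the corresponding piece. Let $C(z)=\prod_{k<m}(1-c_kz)$, and write
$[z^d]$ for the coefficient of $z^d$. By induction,
$$
\#(h)\;=\;[z^d]\,\frac{C(z)}{\prod_{i<n}(1-b_iz)}
\;+\;e\cdot[z^{d-1}]\,\frac{C(z)}{\prod_{i\leq n}(1-b_iz)}.
$$
This holds for $n=1$ as well, because then $\deg C<d$ and the first
term is zero. Since $(1-b_nz)+ez=1-c_mz$, the right side equals $\nu$.

\smallskip
{\em Step 2: all systems.}
Let $V$ be the vector space of systems of types $c_1,\ldots,c_m$, and
let $V^\circ$ consist of those with finitely many solutions. By (S) and
Step~1, the set $V^\circ$ is Zariski open and nonempty. Hence it is
dense and connected in the Euclidean topology.

Given $g\in V$, surround its isolated solutions by small disjoint
balls. By (R), every system $g'$ near $g$ has exactly $\#(g)$ solutions
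in these balls, counted with multiplicity. If $g\in V^\circ$, then $g$
has no solution outside the open balls, and by compactness of $X$
neither does a nearby $g'$. So $\#$ is locally constant on $V^\circ$,
and it equals $\#(h)=\nu$ throughout. For arbitrary $g$, take $g'$ in
$V^\circ$ to get $\#(g)\leq\#(g')=\nu$.
\end{proof}

\section{The Lagrange System of a Model}

We return to the model ${\bf f}$. Put $F_0=x_0$ and
$F_i=x_0^{b_i}f_i(x_1/x_0,\ldots,x_d/x_0)$. We say that ${\bf f}$ has
{\em global normal crossings} (GNC) if, at every $x\neq0$, those of
$F_0,\ldots,F_n$ that vanish at $x$ have linearly independent
gradients.

Generic models are GNC. Indeed, by Bertini's theorem
\cite[II.8.18]{Hart}, a general hypersurface of given degree is smooth
and transversal to a given smooth subvariety of $\PP^d$. So we can
choose each $F_i$ transversal to all intersections of its predecessors.
The condition is Zariski open, because its failure at $x$ is a closed
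condition on $({\bf f},x)$ and $\PP^d$ is complete.

\begin{proof}[Proof of Theorem \ref{main}]
Consider the following equations on $X=X_d(b_1,\ldots,b_n)$:
\begin{equation}
\label{lagrange}
\frac{y_1F_1}{u_1}=\cdots=\frac{y_nF_n}{u_n},
\qquad\quad
\sum_{i=1}^n y_i\,\frac{\partial F_i}{\partial x_j}=0
\quad(j=1,\ldots,d).
\end{equation}
They are given by $n-1$ forms of type $0$ and $d$ forms of type $1$.
Proposition~\ref{count} therefore applies with $\nu=N$.

Let $U\subset X$ be the open set where $F_0F_1\cdots F_n\neq0$. At a
solution in $U$, the first group of equations forces every $y_i$ to be
nonzero, since $y\neq0$. So we may work in the chart $x_0=y_n=1$, with
$x_j=\theta_j$. Up to units, the first group then reads
$y_i=u_if_n/(u_nf_i)$ for $i<n$. Substituting these values turns the
second group into (\ref{crit}), multiplied by the unit $f_n/u_n$. Thus
the solutions in $U$ are the critical points, with the same
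multiplicities. This proves part~1.

For part 2, suppose that ${\bf f}$ is GNC and $\sum b_iu_i\neq0$. Let
$(x,y)$ represent any solution of (\ref{lagrange}), and let $\lambda$
be the common value of the $y_iF_i/u_i$. Setting
$y_0=-\sum_{i=1}^n y_i\,\partial F_i/\partial x_0$, we obtain the
nontrivial relation
\begin{equation}
\label{relation}
y_0\nabla F_0+y_1\nabla F_1+\cdots+y_n\nabla F_n\;=\;0
\quad\hbox{at } x.
\end{equation}
Take the dot product with $x$. By Euler's identity
$x\cdot\nabla F_i=b_iF_i$, this gives
\begin{equation}
\label{euler}
y_0F_0\;=\;-\lambda\,(b_1u_1+\cdots+b_nu_n).
\end{equation}
If $\lambda=0$, then $y_iF_i=0$ for all $i=0,\ldots,n$. In that case
(\ref{relation}) involves only forms that vanish at $x$, contrary to
GNC. Hence $\lambda\neq0$. It follows that $F_1,\ldots,F_n$ are nonzero
at $x$, and so is $F_0$ by (\ref{euler}). Every solution therefore lies
in $U$.

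The image of the solution set in $\PP^d$ is now a projective variety
that misses the hyperplane $x_0=0$, so it is finite. Since $x$
determines the solution, (\ref{lagrange}) has finitely many solutions.
By Proposition \ref{count}, their total multiplicity is $N$.
\end{proof}

\begin{rem}
The theorem remains true if the ML degree is counted without
multiplicities. The bound is then immediate, and the equality holds
because the critical points are simple for generic $({\bf f},u)$. To
see this, regard the left sides of (\ref{crit}) as a map
$\Phi({\bf f},u,\theta)$ to $\C^d$. Adding
$\varepsilon\cdot(\theta-\theta^*)$ to $f_1$, where
$\varepsilon\in\C^d$, changes $\Phi$ at $\theta^*$ by
$u_1\varepsilon/f_1(\theta^*)$. So $\Phi$ is a submersion. By Sard's
theorem in its algebraic form \cite[III.10.7]{Hart}, applied to the
projection of $\Phi^{-1}(0)$ to the space of pairs $({\bf f},u)$, zero
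is a regular value of $\Phi({\bf f},u,\cdot\,)$ for generic
$({\bf f},u)$.
\end{rem}

We close with one generic and one special model.

\begin{ex}
For the conic and cubic of the Introduction, order the equations so
that their types are $(1,1,0)$. Step~1 replaces the last one by
$y_2\ell_1\ell_2\ell_3$. On $y_2=0$ there remain two linear equations
in $\PP^2$, with one solution. Over each line $\ell_r=0$, eliminating
$y$ leaves a $2\times2$ determinant of degree $1+2=3$. The total is
$1+3\cdot3=10$. \qed
\end{ex}

\begin{ex}
Let $d=1$, $f_1=\theta$ and $f_2=\theta(1-\theta)$. Here $N=2$, but the
only critical point for general $u$ is $\theta=(u_1+u_2)/(u_1+2u_2)$.
The second solution of (\ref{lagrange}) is $x=(1,0)$, $y=(1,-1)$. It
lies outside $U$, and it records the failure of GNC at the common zero
of $f_1$ and $f_2$. \qed
\end{ex}

\end{document}
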